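\documentclass[a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\Db}{\overline{\mathbb D}}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\Oh}{\widehat\Omega}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[2]{\medskip\noindent Step #1. \emph{#2}\par\smallskip}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{\textbf{Constant sign Green's function for the hinged plate equation on simply connected domains}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper deals with the fourth-order operator
\[T[M]\,u\equiv\Delta^2u+M\,u\quad\text{in }\Omega\subset\R^2,\]
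under the boundary conditions
\[u=\Delta u=0\quad\text{on }\partial\Omega .\]

For every simply connected domain of finite area, we prove that its Green's function has constant sign if, and only if, $-\lambda_1^2<M\le M^*$. Here $\lambda_1$ is the first Dirichlet eigenvalue of $-\Delta$, and $M^*$ is the first positive value for which the normalized Green's function vanishes at two distinct boundary points. Thus, as for a beam, the loss of positivity starts on the boundary. For the disc, $M^*$ is the first zero of an explicit Bessel series. We also give a positivity interval which depends only on the area and is valid for domains of any connectivity.
\end{abstract}

\section{Introduction}

Let $\Omega$ be a plane domain of finite area $|\Omega|$. We study the sign of the Green's function $g_M$ of $T[M]=\Delta^2+M$ in the space
\[X=\left\{u\in H_0^1(\Omega)\ \mid\ \Delta u\in H_0^1(\Omega),\ \Delta^2u\in L^2(\Omega)\right\}.\]
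This is the Navier model of a hinged plate on an elastic foundation of stiffness $M$. The equation $T[M]u=f$ is equivalent to the Dirichlet problem for the system $-\Delta u=v$, $-\Delta v=f-Mu$, which is noncooperative when $M>0$.

In one dimension the problem is well understood. For $u^{(4)}+Mu$, the interval of positivity was found by Schr\"oder \cite{Sch}, and that of negativity by Cabada, Cid and Sanchez \cite{CCS}. Cabada and Saavedra \cite{CS} treated variable coefficients under a disconjugacy hypothesis; see \cite{CS2} for other orders and boundary conditions. They showed that a change of sign has to start on the boundary, and so the extremes of both intervals can be read from auxiliary boundary value problems.

For plates, McKenna and Walter \cite{MW} asked for the largest $M$ for which positivity is preserved. Their conjecture that this number is maximal for the ball, among domains of given volume, was disproved by Kawohl and Sweers \cite{KS}. The standard sufficient condition comes from a Neumann series \cite{MS,KS}. If $G$ is the Green's function of $-\Delta$, it gives $g_M\ge0$ for $0\le M<(\sup g_0/G)^{-2}$. The quotient $g_0/G$ is the expected lifetime of a conditioned Brownian motion. It was bounded in terms of the area in \cite{CM}, and studied in simply connected domains in \cite{GMV}. In the unit disc its maximum, $2\log2-1$, is attained at opposite boundary points \cite{DGS}, so the sufficient condition reaches $M\approx6.7$. To our knowledge, the true threshold had not been characterized even for the disc, and it was not known where $g_M$ first vanishes.

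We prove the following results.
\begin{itemize}
\item On every simply connected $\Omega$, with no regularity assumption, $g_M$ has constant sign exactly for $M\in(-\lambda_1^2,M^*]$, where $M^*$ is determined by pairs of boundary points (Theorem \ref{T::main}). If $\Omega$ is bounded and smooth, then
\[M^*=\min\left\{M>0\ \Big|\ \frac{\partial^2g_M}{\partial n_x\,\partial n_y}(x,y)=0\ \text{ for some }x\ne y\text{ in }\partial\Omega\right\}.\]
This is the counterpart for plates of the main theorem of \cite{CS}.
\item On any $\Omega$ we have $g_M\geq0$ for $-\Lambda^2<M\le\Lambda^2$, where $\Lambda$ is the first Dirichlet eigenvalue of the disc of area $|\Omega|$ (Theorem \ref{T::area}).
\item For the unit disc, $M^*$ is the first zero of an explicit series (Theorem \ref{T::disc}). Numerically, $M^*\approx105.9$.
\end{itemize}

The one-dimensional proofs count zeros, and this tool is not available in the plane. Instead, we write $g_{\mu^2}(\cdot,y)=\mu^{-1}\rho\sin\theta$, where $\rho\,e^{i\theta}$ is the Green's function of $-\Delta-i\mu$, and we show that
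\[-\nabla\theta\cdot\nabla\log\rho\ge\mu/4\]
until $\theta$ reaches the value $\pi$. Hence $\theta$ has no interior critical point, and it must reach $\pi$ on the boundary. The inequality is obtained from an auxiliary function, in the tradition of the $P$-functions of Payne (see \cite{Sp}). Its limit as $\mu\to0$ is related to the monotonicity of the lifetime along hyperbolic geodesics, which goes back to \cite{GMV,DGS}. Simple connectivity enters the inequality through this limit. We point out that in multiply connected domains the lifetime can be maximal at interior points \cite{Er}.

\section{Preliminaries}

Let $L$ be the Dirichlet realization of $-\Delta$ in $L^2(\Omega)$, so that $X$ is the domain of $L^2$. Since $|\Omega|<\infty$, $L^{-1}$ is compact. We denote by $0<\lambda_1<\lambda_2\le\cdots$ the eigenvalues of $L$, and by $\varphi_1>0,\varphi_2,\dots$ real orthonormal eigenfunctions. By interior regularity, $y\mapsto G_y:=G(\cdot,y)$ is continuous from $\Omega$ to $L^2(\Omega)$. So, if $M\ne-\lambda_l^2$ for all $l$, the Green's function
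\[g_M(x,y)=\sum_{l}\frac{\varphi_l(x)\varphi_l(y)}{\lambda_l^2+M}\]
is symmetric and continuous on $\Omega\times\Omega$. For $\mu\in\R$, the Green's function of $L-i\mu$ is
\begin{equation}\label{Ec::Gmu}
\mathcal G_\mu(\cdot,y)=G_y+i\mu\,h_\mu,\qquad h_\mu=(L-i\mu)^{-1}G_y .
\end{equation}
Expanding in eigenfunctions, we get $\re h_\mu=g_{\mu^2}(\cdot,y)$, and thus $\im\mathcal G_\mu=\mu\,g_{\mu^2}$. We put
\[Z_\mu(x,y)=\mathcal G_\mu(x,y)/G(x,y),\qquad Z_\mu(y,y)=1 .\]

\begin{definition}
We call $T[M]$ inverse positive if $u\in X$ and $T[M]u\ge0$ imply $u\ge0$. We call it strongly inverse positive if, in addition, $T[M]u\gneqq0$ implies that $u>0$ in $\Omega$ and that $\liminf u(x)/G(x,y)>0$ as $x$ leaves the compact subsets of $\Omega$, for fixed $y\in\Omega$.
\end{definition}

The first property means that $g_M$ exists and is nonnegative. On smooth domains the last condition says that the inner normal derivative of $u$ is positive.

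Let $j_{m,l}$ be the positive zeros of the Bessel function $J_m$, and $j=j_{0,1}=2.404\ldots$ We use the Faber--Krahn inequality: for each open set $U\subset\R^2$ of finite area,
\begin{equation}\label{Ec::FK}
\pi j^2\int_U\psi^2\le|U|\int_U|\nabla\psi|^2,\qquad \psi\in H_0^1(U).
\end{equation}
We also use the mean value formula: if $-\Delta w=i\mu w$ in $B_R(x)$, then
\begin{equation}\label{Ec::mv}
\frac1{2\pi}\int_0^{2\pi}w(x+re^{i\phi})\,d\phi=w(x)\,J_0(r\sqrt{i\mu})=w(x)\prod_l\Big(1-\frac{i\mu r^2}{j_{0,l}^2}\Big),\quad r<R.
\end{equation}
Finally, we recall a form of the classical 3G inequality.

\begin{lemma}\label{L::3G}
In the unit disc $\D$,
\[k(x,y,z):=\frac{G(x,z)\,G(z,y)}{G(x,y)}\le C\,\big(1+G(x,z)+G(z,y)\big).\]
\end{lemma}
\begin{proof}
As a function of the hyperbolic distance, $G$ equals $\omega(t)=\frac1{2\pi}\log\coth(t/2)$. This function decreases, satisfies $\omega(t)\le C\omega(2t)$ for $t\le1$, and is comparable to $e^{-t}$ for $t\ge1$. Hence $\omega(s)\omega(t)\le C(1+\omega(s))\,\omega(s+t)$ for $s\le t$. The triangle inequality concludes the proof.
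\end{proof}

\section{Construction of the normalized Green's function}\label{Sc::norm}

In this section $\Omega$ is simply connected. We identify it with $\D$ by a conformal map $\Phi\colon\D\to\Omega$. The function $G$ is preserved, and the area element becomes $|\Phi'|^2dz$, with $\Phi'\in L^2(\D)$. The closed disc is identified with the prime end compactification $\Oh$, and by boundary points we mean points of $\Oh\setminus\Omega$. For Jordan domains, $\Oh=\Ob$.

In the disc,
\[G(x,y)=\frac1{4\pi}\log\Big(1+\frac{(1-|x|^2)(1-|y|^2)}{|x-y|^2}\Big).\]
So $G(x,y)/\big((1-|x|^2)(1-|y|^2)\big)$ extends to a continuous map $\Db\times\Db\to(0,\infty]$, which is infinite exactly on the diagonal. Consequently $k(x,y,z)$ extends continuously to $x,y\in\Db$, $z\in\D\setminus\{x,y\}$. It is positive for $x\ne y$ and zero for $x=y$. In the same way,
\begin{equation}\label{Ec::Ky}
K_y=G_y/(1-|y|^2)
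\end{equation}
is a positive harmonic function in $\D\setminus\{y\}$ for every $y\in\Db$. For $|y|=1$ it is one half of the Poisson kernel.

\begin{lemma}\label{L::k}
Let $\mathcal A$ be the space of holomorphic functions in $L^2(\D)$. The map $(x,y,\eta)\mapsto k(x,y,\cdot)\,|\eta|^2$ is continuous from $\Db\times\Db\times\mathcal A$ to $L^1(\D)$.
\end{lemma}
\begin{proof}
The circular means of $|\eta|^2$ are nondecreasing, while $G(\cdot,0)$ is radially decreasing and has integral $1/4$. So $\int G_x|\eta|^2\le\|\eta\|_2^2/(4\pi)$ for $x=0$, and then for all $x\in\D$ by M\"obius invariance. Lemma \ref{L::3G} and Fatou's lemma give $\int k|\eta|^2\le C\|\eta\|_2^2$ on $\Db\times\Db$. By the Cauchy--Schwarz inequality,
\[\int_\D k\,\big||\eta_1|^2-|\eta_2|^2\big|\le C\,\|\eta_1-\eta_2\|_2\,(\|\eta_1\|_2+\|\eta_2\|_2).\]
It is thus enough to prove continuity in $(x,y)$ for a fixed polynomial $\eta$. This follows from pointwise continuity, because the functions $k(x,y,\cdot)$ are bounded in $L^2(\D)$ by Lemma \ref{L::3G}.
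\end{proof}

\begin{lemma}\label{L::Z}
The function $(\mu,x,y)\mapsto Z_\mu(x,y)$ extends continuously to $\R\times\Db\times\Db$, with value $1$ for $x=y$. Let $Z^r_\mu$ be the corresponding function for the map $z\mapsto\Phi(rz)$, $0<r<1$. Then $Z^r\to Z$ as $r\to1$, uniformly for bounded $\mu$.
\end{lemma}
\begin{proof}
By Lemma \ref{L::k}, the formula
\[\mathcal K_y\psi(x)=\int_\D k(x,y,z)\,\psi(z)\,|\Phi'(z)|^2dz\]
defines a compact operator on $C(\Db)$, which is norm continuous in $(y,\Phi')$. For $y\in\D$ we have $G_y\,\mathcal K_y\psi=L^{-1}(G_y\psi)$, so the spectrum of $\mathcal K_y$ is real. A nonzero eigenvalue of a norm limit of compact operators is a limit of eigenvalues. Hence the spectrum is real for $|y|=1$ too.

Therefore $(I-i\mu\mathcal K_y)^{-1}1\in C(\Db)$ exists and depends continuously on $(\mu,y,\Phi')$. Its value at $y$ is $1$. For $y\in\D$, its product with $G_y$ solves $w=G_y+i\mu L^{-1}w$ in $L^2(\Omega)$, and so it equals $\mathcal G_\mu(\cdot,y)$.
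\end{proof}

For $M=\mu^2$, $\mu>0$, we define the \emph{normalized Green's function}
\[\Gamma_M=\mu^{-1}\im Z_\mu\in C(\Oh\times\Oh).\]
It is the continuous extension of $g_M/G$, and it is symmetric. Dividing the resolvent identity by $G(x,y)$ and using Lemma \ref{L::k}, we obtain, for all $x,y\in\Db$ and $M,M'>0$,
\begin{equation}\label{Ec::res}
\Gamma_M(x,y)-\Gamma_{M'}(x,y)=(M'-M)\int_\D k(x,y,z)\,\Gamma_M(x,z)\,\Gamma_{M'}(z,y)\,|\Phi'(z)|^2dz .
\end{equation}

\begin{remark}\label{Rm::smooth}
If $\Omega$ is bounded and smooth, and $x\ne y$ lie on $\partial\Omega$, then $\Gamma_M=\partial_{n_x}\partial_{n_y}g_M/\partial_{n_x}\partial_{n_y}G$, with a positive denominator. Thus $\Gamma_M(x,y)=0$ says that the deflection caused by a bending moment concentrated at $y$ has zero slope at $x$. On an interval $[a,b]$ this is the eigenvalue problem with conditions $u(a)=u(b)=u'(b)=u''(b)=0$, or its mirror image, which appears in \cite{CS}.
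\end{remark}

\section{Study of the argument of $\mathcal G_\mu$ on smooth domains}\label{Sc::arg}

In this section $\Omega$ is bounded with $C^\infty$ boundary, and we use its own Euclidean coordinates. We fix $y\in\Omega$ and write $G$, $w$, $Z_\mu$ for $G_y$, $\mathcal G_\mu(\cdot,y)$, $Z_\mu(\cdot,y)$.

By elliptic regularity, the function $h_\mu$ in \eqref{Ec::Gmu} depends continuously on $\mu$ in $C^1(\Ob)$, and it is smooth in $(\mu,x)\in\R\times(\Ob\setminus\{y\})$. Both $h_\mu$ and $G$ vanish on $\partial\Omega$, where $\nabla G\ne0$. So $Z_\mu=1+i\mu h_\mu/G$ is continuous on $\R\times\Ob$, and smooth for $x\ne y$. We assume, for some $\mu_0>0$:
\begin{itemize}
\item[$(H)$] $Z_\mu(x)\notin(-\infty,0]$ for all $x\in\Ob$ and $\mu\in[0,\mu_0]$.
\end{itemize}
Then $w=\rho\,e^{i\theta}$, with $\rho=G\,|Z_\mu|$ and $\theta=\operatorname{Arg}Z_\mu\in(-\pi,\pi)$. Note that $\theta(y)=0$. In $\Omega\setminus\{y\}$, the equation $-\Delta w=i\mu w$ reads
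\begin{equation}\label{Ec::polar}
\Delta\rho=|\nabla\theta|^2\rho,\qquad \operatorname{div}(\rho^2\nabla\theta)=-\mu\rho^2 .
\end{equation}

\begin{lemma}\label{L::pos}
Under $(H)$, we have $0\le\theta<\pi$ for all $\mu\in(0,\mu_0]$.
\end{lemma}
\begin{proof}
For $\varepsilon>0$, the function $\psi=(-\theta-\varepsilon)^+$ vanishes near $y$. Since $\rho=0$ on $\partial\Omega$, \eqref{Ec::polar} gives $\mu\int\rho^2\psi=-\int\rho^2|\nabla\psi|^2$. So $\psi\equiv0$.
\end{proof}

Our auxiliary function contains a weight $\gamma(\theta)$, which has to satisfy a differential inequality on the whole interval $[0,\pi]$.

\begin{lemma}\label{L::gamma}
There is a positive $\gamma\in C^2([0,\pi])$ such that $c_1^2<3\gamma\,c_2$ on $[0,\pi]$, where
\[c_1=1+\tfrac52\gamma'+5\gamma^2,\qquad c_2=\gamma''+6\gamma\gamma'+4\gamma+4\gamma^3 .\]
\end{lemma}
\begin{proof}
Let
\[F(t)=\tfrac25-\tfrac65t^2\quad\text{for }0\le t\le\tfrac14,\qquad F(t)=2\big(t-\tfrac25\big)^2+\tfrac7{25}\quad\text{for }t\ge\tfrac14 .\]
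At $t=1/4$ both expressions have value $13/40$ and slope $-3/5$. So $F$ is positive and of class $C^1$. Splitting the integral at $1/4$ and $2/5$, we find
\[\int_0^\infty\frac{dt}{F(t)}\ge\frac58+\frac6{13}+\frac{5\pi}{2\sqrt{14}}>3.18>\pi .\]
Hence $\gamma'=-F(\gamma)$ has a positive $C^2$ solution on a neighborhood of $[0,\pi]$, and $\gamma''=F'(\gamma)F(\gamma)$. Where $\gamma\le1/4$,
\[c_1=8\gamma^2,\quad c_2=\tfrac{16}{25}\gamma(1+22\gamma^2),\quad 3\gamma c_2-c_1^2=\tfrac{16}{25}\gamma^2(3-34\gamma^2)>0 .\]
Where $\gamma\ge1/4$,
\[c_1=4\gamma-\tfrac12,\quad c_2=\tfrac1{25}(134\gamma-24),\quad 3\gamma c_2-c_1^2=\tfrac1{100}(8\gamma^2+112\gamma-25)>0 .\qedhere\]
\end{proof}

From now on $\gamma$, $\beta:=1+\gamma'+\gamma^2$ and their derivatives are evaluated at $\theta$. We define
\[\ell=\log\rho+\int_0^\theta\gamma,\qquad S=|\nabla\theta|^2,\qquad Q=-\nabla\theta\cdot\nabla\ell,\qquad P=Q-\frac\mu4 .\]
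Equations \eqref{Ec::polar} become
\begin{equation}\label{Ec::AB}
A:=\Delta\theta=2Q-\mu+2\gamma S,\qquad B:=\Delta\ell=q-|\nabla\ell|^2,\qquad q:=\beta S-\gamma\mu .
\end{equation}
In particular,
\begin{equation}\label{Ec::P}
P=\tfrac12\Delta\theta+\tfrac\mu4-\gamma S\in C^2(\Ob\setminus\{y\}).
\end{equation}

We use the notation $\partial=\partial_{x_1}-i\partial_{x_2}$ and $\ip\xi\eta=\re(\xi\bar\eta)$, and we put $a=\partial\theta$, $b=\partial\ell$. Then $S=|a|^2$, $Q=-\ip ab$, $\partial\bar a=A$ and $\partial\bar b=B$.

\begin{lemma}\label{L::id}
Let $\mu\in(0,\mu_0]$. At each point of $\Omega\setminus\{y\}$ where $Q>0$ we have $a\neq0$ and, with $s=\partial a/a$,
\begin{equation}\label{Ec::ineq}
-\Delta P\ge\ip{\partial P}{4b-2s}-4P\ip sb+E .
\end{equation}
Here $E$ is a continuous function of $(\theta,S,Q)\in[0,\pi]\times[0,\infty)\times(0,\infty)$, which is positive for $Q=\mu/4$.
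\end{lemma}
\begin{proof}
Differentiating $S=a\bar a$ and $-2Q=a\bar b+\bar ab$, we get $\partial S=Ss+Aa$ and
\begin{equation}\label{Ec::dQ}
\bar a\,\partial b=-2\,\partial Q-a\bar b\,s-Ba-Ab .
\end{equation}
By the product rule and \eqref{Ec::AB},
\[-\Delta Q=\ip{\partial A}b+\ip{\partial q}a-\ip{\partial|b|^2}a+\ip{\partial a}{\partial b}+AB .\]
We compute the first two terms from \eqref{Ec::AB}. For the next two we use \eqref{Ec::dQ} and the identity $a\bar b^2=-2Q\bar b-|b|^2\bar a$. This gives
\begin{align*}
\ip{\partial A}b&=2\ip{\partial Q}b+2\gamma S\ip sb-2\gamma AQ-2\gamma'SQ,\\
\ip{\partial q}a&=\beta S\ip sa+\beta SA+\beta'S^2-\gamma'\mu S,\\
-\ip{\partial|b|^2}a&=BQ-\ip{\bar a\,\partial b}b=2\ip{\partial Q}b-2Q\ip sb-|b|^2\ip sa+A|b|^2,\\
\ip{\partial a}{\partial b}&=\ip s{\bar a\,\partial b}=-2\ip{\partial Q}s+Q|s|^2-B\ip sa-A\ip sb .
\end{align*}
In the sum, the coefficient of $\ip sb$ is $2\gamma S-2Q-A=-4P$, and that of $\ip sa$ is $\beta S-q=\gamma\mu$. Therefore
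\begin{align*}
-\Delta P={}&\ip{\partial P}{4b-2s}-4P\ip sb+Q|s|^2+\gamma\mu\ip sa\\
&+A\,(2\beta S-\gamma\mu-2\gamma Q)-\gamma'S\,(2Q+\mu)+\beta'S^2 .
\end{align*}
Since $Q|s|^2+\gamma\mu\ip sa\ge-\gamma^2\mu^2S/(4Q)$, inequality \eqref{Ec::ineq} holds with
\[E=(2Q-\mu+2\gamma S)(2\beta S-\gamma\mu-2\gamma Q)-\gamma'S\,(2Q+\mu)+\beta'S^2-\frac{\gamma^2\mu^2S}{4Q}.\]
For $Q=\mu/4$ this reduces to
\[E=\tfrac34\gamma\mu^2-c_1\,\mu S+c_2\,S^2,\]
which is a positive definite form in $(\mu,S)$ by Lemma \ref{L::gamma}.
\end{proof}

\begin{theorem}\label{T::grad}
Suppose that $\Omega$ is simply connected and that $(H)$ holds. Then $P>0$ on $\Ob\setminus\{y\}$ for all $\mu\in(0,\mu_0]$. In particular,
\[-\nabla\theta\cdot\nabla\log\rho>\mu/4\quad\text{in }\Omega\setminus\{y\}.\]
\end{theorem}
\begin{proof}
Away from $y$, the function $\theta/\mu$ extends smoothly to $\mu=0$, with value $\tau=g_0(\cdot,y)/G$. By \eqref{Ec::P}, $p_\mu=P/\mu$ extends continuously to $[0,\mu_0]\times(\Ob\setminus\{y\})$, and
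\[p_0=\tfrac12\Delta\tau+\tfrac14=-\nabla\tau\cdot\nabla\log G-\tfrac14 .\]

\step1{Behavior near the pole.}
As $x\to y$ we have $G\to\infty$, and $|\nabla G|$ grows faster than any power of $G$. From $Z_\mu=1+i\mu h_\mu/G$ we obtain, uniformly in $\mu\in(0,\mu_0]$,
\[\mu^{-1}\nabla\log Z_\mu=-i\,h_\mu(y)\,\frac{\nabla G}{G^2}+o\Big(\frac{|\nabla G|}{G^2}\Big),\qquad \nabla\ell=\frac{\nabla G}G+O\Big(\frac{|\nabla G|}{G^2}\Big).\]
Hence $Q/\mu=(g_{\mu^2}(y,y)+o(1))\,|\nabla G|^2/G^3$. Since $g_{\mu^2}(y,y)\ge g_{\mu_0^2}(y,y)>0$, there is a punctured neighborhood of $y$ where $p_\mu\ge1$ for all $\mu\in[0,\mu_0]$.

\step2{The function $p_0$ is positive on $\Ob\setminus\{y\}$.}
As $\Omega$ is simply connected, $t=G$ and its harmonic conjugate are conformal coordinates. They map $\Ob\setminus\{y\}$ diffeomorphically onto $[0,\infty)\times\R/\mathbb Z$. In this step all derivatives are taken in these coordinates.

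Let $W>0$ be the density of the area element. It is the squared modulus of a holomorphic function, so $\Delta W\ge0$. The equation $L(G\tau)=G$ takes the form $\Delta\tau+2\tau_t/t=-W$. Differentiating it in $t$, we get
\[\Big(\Delta+\frac4t\,\partial_t\Big)\frac{\tau_t}t=-\frac{W_t}t .\]
So $U=Wp_0=-\tau_t/t-W/4$, which is smooth up to $t=0$, satisfies
\[\operatorname{div}(t^4\nabla U)=-\tfrac14\,t^4\Delta W\le0 .\]
For large $t_0$, Step 1 gives $\varepsilon=\min_{t=t_0}U>0$. We multiply by $(\varepsilon-U)^+$ and integrate over $0<t<t_0$. Both boundary terms vanish, so $\int t^4|\nabla(\varepsilon-U)^+|^2\le0$. Thus $U\ge\varepsilon$ for $0\le t\le t_0$.

\medskip
Suppose now that the theorem fails. By Steps 1 and 2, there is a first $\mu\in(0,\mu_0]$ for which $P$ has a zero $x_0\in\Ob\setminus\{y\}$. For this $\mu$ we have $P\ge0$. So $|a||b|\ge Q\ge\mu/4$, and \eqref{Ec::ineq} holds throughout $\Omega\setminus\{y\}$.

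\step3{The point $x_0$ is not interior.}
Otherwise $P=0$, $\nabla P=0$ and $\Delta P\ge0$ at $x_0$, whereas \eqref{Ec::ineq} gives $-\Delta P\ge E>0$.

\step4{The point $x_0$ is not on the boundary.}
Suppose that $x_0\in\partial\Omega$, and let $n$ be the inner unit normal. We work at the points $x_0+d\,n$, with $d\to0^+$.

The function $H=e^\ell$ is the product of $G$ and a positive function of class $C^3$ up to the boundary. Hence $d\,\nabla\ell\to n$, and $\partial b=b(\kappa-b)$, where $\kappa=\partial^2H/\partial H$ is bounded. We insert this in \eqref{Ec::dQ}, and use $a|b|^2+\bar ab^2=-2Qb$ and $A+2Q=4P+2\gamma S$. The result is
\[a\bar b\,s=-2\,\partial P-qa-(4P+2\gamma S)\,b-\bar ab\,\kappa .\]
Consequently,
\[|s|\le\frac4\mu\big(2|\nabla P|+|qa|+4P|b|\big)+2\gamma|a|+|\kappa| .\]
Since $P=O(d)$ and $b=O(1/d)$, $s$ is bounded.

Multiplying \eqref{Ec::ineq} by $d$ and passing to the limit, we find $P_n(x_0)\le0$. But $x_0$ is a minimum point of $P$, so $\nabla P(x_0)=0$. It follows that the Hessian of $P$ at $x_0$ is positive semidefinite, and that $P=O(d^2)$ and $\nabla P=O(d)$. Now we can pass to the limit in \eqref{Ec::ineq} itself:
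\[0\ge-\Delta P(x_0)-4P_{nn}(x_0)\ge E(x_0)>0 .\]
This contradiction ends the proof.
\end{proof}

\section{Main result}

\begin{theorem}\label{T::main}
Let $\Omega\subset\R^2$ be a simply connected domain of finite area. There is a least number $M^*>0$ such that $\Gamma_{M^*}$ vanishes at a pair of distinct boundary points. For $M\in\R$, the following assertions are equivalent:
\begin{itemize}
\item $g_M$ exists and has constant sign on $\Omega\times\Omega$.
\item $T[M]$ is strongly inverse positive in $X$.
\item $M\in(-\lambda_1^2,M^*]$.
\end{itemize}
Moreover, if $0<M\le M^*$ and $x\ne y$ in $\Oh$, then $\Gamma_M(x,y)>0$, except possibly when $M=M^*$ and both $x$ and $y$ are boundary points.
\end{theorem}
\begin{proof}
We use the identification of Section \ref{Sc::norm}. Define
\[\mu^*=\inf\big\{\mu>0\ \mid\ Z_\mu(x,y)\in(-\infty,0]\text{ for some }x,y\in\Db\big\}.\]
Since $Z_0\equiv1$, Lemma \ref{L::Z} shows that $\mu^*>0$, and that the infimum is attained if it is finite. For $y\in\Db$ and $\mu>0$, let $w=Z_\mu(\cdot,y)\,K_y$, with $K_y$ as in \eqref{Ec::Ky}. Then
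\begin{equation}\label{Ec::w}
-\Delta w=i\mu|\Phi'|^2w\quad\text{in }\D\setminus\{y\};
\end{equation}
for $|y|=1$ this follows by passing to the limit. Also $w\not\equiv0$, because $Z_\mu(y,y)=1$.

\step1{The gradient inequality on a general domain.}
We claim that, for every $y\in\Db$ and every finite $\mu\in(0,\mu^*]$,
\begin{equation}\label{Ec::key}
\im w\ge0,\qquad-\im(\bar w\nabla w)\cdot\re(\bar w\nabla w)\ge\frac\mu4\,|\Phi'|^2\,|w|^4\quad\text{in }\D\setminus\{y\}.
\end{equation}
Let $\mu<\mu^*$ and $y\in\D$. By Lemma \ref{L::Z}, the smooth domain $\Phi(r\D)$ satisfies $(H)$ with $\mu_0=\mu$ when $r$ is close to $1$. For this domain, \eqref{Ec::key} follows from Lemma \ref{L::pos} and Theorem \ref{T::grad}. Now we let $r\to1$, and then we let $y$ tend to the boundary or $\mu$ to $\mu^*$, if necessary. In each limit the functions $w$ converge locally uniformly. By \eqref{Ec::w} and interior estimates, so do their gradients. The claim follows.

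\step2{There are no zeros with one point in the interior.}
Let $\mu$ and $y$ be as in Step 1, and suppose that $\im w(x)=0$ at some $x\in\D\setminus\{y\}$. Then $x$ is a minimum point of $\im w$, so $w(x)$ and $\nabla w(x)$ are real. The second inequality in \eqref{Ec::key} forces $w(x)=0$.

By \eqref{Ec::mv}, applied in $\Omega$, the nonnegative function $\im w$ has zero mean on small circles around that point. So it vanishes in a neighborhood, and by \eqref{Ec::w} so does $\re w$. By analyticity $w\equiv0$, a contradiction. Using symmetry, we conclude that
\begin{equation}\label{Ec::int}
\Gamma_{\mu^2}(x,y)>0\quad\text{if }0<\mu\le\mu^*,\ x\ne y,\text{ and }x\in\D\text{ or }y\in\D .
\end{equation}

\step3{Identification of $M^*$.}
Fix $y\in\Omega$ and a disc $B_R(x)\subset\Omega\setminus\{y\}$. For $\mu<\mu^*$, the right-hand side of \eqref{Ec::mv} stays in the open upper half-plane for $0\le r<R$. Its argument decreases by $\sum_l\arctan(\mu R^2/j_{0,l}^2)$, so this sum is at most $\pi$. Hence $\mu^*<\infty$.

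Put $M^*=(\mu^*)^2$, and choose $x_0,y_0$ with $Z_{\mu^*}(x_0,y_0)\in(-\infty,0]$. Then $x_0\ne y_0$ and $\Gamma_{M^*}(x_0,y_0)=0$. By \eqref{Ec::int}, both are boundary points. For $0<M<M^*$, \eqref{Ec::int} and \eqref{Ec::res} with $M'=M^*$ give
\[\Gamma_M(x,y)>\Gamma_{M^*}(x,y)\ge0\quad\text{for all }x\ne y\text{ in }\Db .\]
This proves the first and the last assertions of the theorem.

\step4{The case $-\lambda_1^2<M\le M^*$.}
Let $T[M^*]u=f\gneqq0$. By \eqref{Ec::int}, $u>0$ in $\Omega$. Moreover,
\[\frac{u(x)}{G(x,y)}=\int_\D\Gamma_{M^*}(x,z)\,\frac{K_x(z)}{K_x(y)}\,f(z)\,|\Phi'(z)|^2dz .\]
By \eqref{Ec::int} and Fatou's lemma, this quotient has a positive lower limit at each point of the compact set $\partial\D$. So $T[M^*]$ is strongly inverse positive. The same holds for $T[M]$, since the series
\[T[M]^{-1}=\sum_{m\ge0}(M^*-M)^m\,T[M^*]^{-m-1}\]
converges in norm and its terms are positive operators.

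\step5{The Green's function changes sign for $M>M^*$.}
It is positive on the diagonal. Suppose that $g_M\ge0$. By \eqref{Ec::res},
\[0\ge-\Gamma_M(x_0,y_0)=(M-M^*)\int_\D k(x_0,y_0,z)\,\Gamma_{M^*}(x_0,z)\,\Gamma_M(z,y_0)\,|\Phi'(z)|^2dz .\]
Then \eqref{Ec::int} gives $\Gamma_M(\cdot,y_0)\equiv0$. So the function $w$ corresponding to $y_0$ and $\mu=\sqrt M$ is real, and \eqref{Ec::w} implies $w\equiv0$, which is false.

\step6{The case $M\le-\lambda_1^2$.}
If $M=-\lambda_l^2$ for some $l$, none of the three assertions holds. Otherwise $T[M]\varphi_1<0$, so $g_M$ is not nonnegative. It remains to exclude $g_M\le0$; for smooth domains, compare \cite{GS}. In that case
\[\|G_x\|^2=g_0(x,x)\le g_0(x,x)-g_M(x,x)=M\,\big(T[M]^{-1}G_x,G_x\big),\]
with the norm and the scalar product of $L^2(\Omega)$. So the unit vectors $e_x=K_x/\|K_x\|$ satisfy $M(T[M]^{-1}e_x,e_x)\ge1$.

On the other hand, $\int_{\partial\D}K_\zeta(z)^2\,|d\zeta|\ge c/(1-|z|)$, and the circular means of $|\Phi'|^2$ are at least $|\Phi'(0)|^2$. Hence $\int_{\partial\D}\|K_\zeta\|^2|d\zeta|=\infty$. By Fatou's lemma there are points $x_m\in\D$ with $|x_m|\to1$ and $\|K_{x_m}\|\to\infty$. Then $e_{x_m}\to0$ locally uniformly, and thus weakly. This contradicts the compactness of $T[M]^{-1}$.
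\end{proof}

As in \cite{CS}, the theorem carries over to a variable coefficient.

\begin{corollary}
Let $\Omega$ be as in Theorem \ref{T::main}, and let $c\in L^\infty(\Omega)$ satisfy $\operatorname{ess\,inf}c>-\lambda_1^2$ and $c\le M^*$. Then $\Delta^2+c(x)$ is strongly inverse positive in $X$.
\end{corollary}
\begin{proof}
The equation $\Delta^2u+cu=f$ is equivalent to $u=T[M^*]^{-1}f+T[M^*]^{-1}\big((M^*-c)u\big)$. The last operator is positive and has norm less than $1$ in $L^2(\Omega)$. So $f\ge0$ implies $u\ge T[M^*]^{-1}f$.
\end{proof}

\section{Particular cases}

\subsection{Plates of given area}

The argument $\theta$ also provides an explicit estimate, for which simple connectivity is not needed. The point is that, by \eqref{Ec::polar}, $\theta/\mu$ is a conditioned lifetime for the real operator $-\Delta+|\nabla\theta|^2$. It can then be bounded by cutting the domain along level sets, an idea due to Cranston and McConnell \cite{CM} and Chung \cite{Ch}.

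\begin{theorem}\label{T::area}
Let $\Omega\subset\R^2$ be any domain of finite area, and $\Lambda=\pi j^2/|\Omega|$. Then $T[M]$ is inverse positive for all $M\in(-\Lambda^2,\Lambda^2]$.
\end{theorem}
\begin{proof}
For $M\le0$ we have $|M|<\lambda_1^2$ by \eqref{Ec::FK}, and $T[M]^{-1}=\sum_{m\ge0}|M|^mL^{-2m-2}$ is positive. Let $M>0$. In the first two steps $\Omega$ is bounded and smooth, and we use the notation of Section \ref{Sc::arg}.

\step1{Under $(H)$, we have $\theta\le\pi\mu/\Lambda$ for $0<\mu\le\mu_0$.}
Fix $x\in\Omega\setminus\{y\}$, and let $\Omega'=\Omega\setminus\overline{B_\varepsilon(y)}$ with $\varepsilon$ small. Let $u>0$ solve $(-\Delta+S)u=\delta_x/\rho(x)$ in $\Omega'$, with $u=0$ on $\partial\Omega'$. By \eqref{Ec::polar}, $(-\Delta+S)\rho=0$ and $(-\Delta+S)(\theta\rho)=\mu\rho$. Green's formula gives $\int_{\partial B_\varepsilon(y)}\rho|\nabla u|=1$, and then
\begin{equation}\label{Ec::theta}
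\theta(x)\le\mu\int_{\Omega'}u\rho+\max_{\partial B_\varepsilon(y)}\theta .
\end{equation}

Put $t=\log(u/\rho)$ and $v=\sqrt{u\rho}=\rho\,e^{t/2}$. Both are smooth up to $\partial\Omega$, by Hopf's lemma. The function $t$ tends to $+\infty$ at $x$ and to $-\infty$ at $\partial B_\varepsilon(y)$. Direct computation shows that
\[\operatorname{div}(v^2\nabla t)=-\delta_x\ \text{ in }\Omega',\qquad \Delta v=\big(S-\tfrac14|\nabla t|^2\big)v\ \text{ in }\Omega'\setminus\{x\}.\]
For $c\in\R$, let $U_c=\{|t-c|<\pi\}$. Testing the first equation with $\min\{(t-c+\pi)^+,2\pi\}$, we obtain $\int_{U_c}v^2|\nabla t|^2=2\pi$. With $\chi=\cos\frac{t-c}2$ we have $v\chi\in H_0^1(U_c)$, and
\[\int_{U_c}|\nabla(v\chi)|^2=\int_{U_c}\big(v^2|\nabla\chi|^2-\chi^2v\,\Delta v\big)\le\frac14\int_{U_c}v^2|\nabla t|^2=\frac\pi2 .\]
By \eqref{Ec::FK}, $\int_{U_c}v^2\chi^2\le|U_c|/(2j^2)$. Integration in $c$ yields $\int_{\Omega'}v^2\le|\Omega|/j^2=\pi/\Lambda$. It remains to let $\varepsilon\to0$ in \eqref{Ec::theta}.

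\step2{Condition $(H)$ holds for every $\mu_0<\Lambda$.}
Otherwise there is a first $\mu\in(0,\Lambda)$ for which $Z_\mu$ takes a value in $(-\infty,0]$ on $\Ob$. By Step 1, Lemma \ref{L::pos} and continuity, the range of $Z_\mu$ lies in the closed sector $0\le\arg\le\alpha$, where $\alpha=\pi\mu/\Lambda<\pi$. So that value is $0$.

But $\psi=\re(e^{-i\alpha/2}w)$ satisfies $\psi\ge\cos(\alpha/2)\,|w|$, and hence $\Delta\psi\le\mu|w|\le C\psi$ away from $y$. The strong maximum principle and Hopf's lemma give $\psi/G>0$ on $\Ob\setminus\{y\}$, a contradiction. By Lemma \ref{L::pos}, $g_M\ge0$ for $0<M<\Lambda^2$.

\step3{General domains.}
We exhaust $\Omega$ by an increasing sequence of bounded smooth domains of smaller area. Step 2 applies to each of them for $0<M\le\Lambda^2$. Their operators $L^{-1}$, extended by zero, converge strongly to that of $\Omega$. Hence so do the positive operators $T[M]^{-1}=L^{-2}(I+ML^{-2})^{-1}$.
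\end{proof}

In particular, $M^*\,|\Omega|^2\ge\pi^2j^4>330$ for all simply connected domains. The left extreme in Theorem \ref{T::area} is attained by the disc. We do not claim that the right one is optimal.

\subsection{The circular plate}

For $m\ge0$ and $M=\mu^2>0$, set
\begin{equation}\label{Ec::Rm}
R_m=\sqrt{i\mu}\;\frac{J_{m+1}(\sqrt{i\mu})}{J_m(\sqrt{i\mu})}=\sum_l\frac{2i\mu}{j_{m,l}^2-i\mu},\qquad n_m(M)=\frac{\im R_m}\mu=\sum_l\frac{2j_{m,l}^2}{j_{m,l}^4+M}.
\end{equation}
The partial fraction expansion, and the other facts on Bessel functions used below, can be found in \cite{Wa}.

\begin{theorem}\label{T::disc}
For the unit disc, $g_M$ has constant sign if, and only if, $M\in(-j^4,M^*]$, where $M^*$ is the least positive solution of
\begin{equation}\label{Ec::disc}
n_0(M)+2\sum_{m=1}^\infty(-1)^m\,n_m(M)=0 .
\end{equation}
\end{theorem}
\begin{proof}
Let $N_M(\phi)=\partial_{n_x}\partial_{n_y}g_M(e^{i\phi},1)$. By Theorem \ref{T::main}, Remark \ref{Rm::smooth} and symmetry, $M^*$ is the least $M>0$ for which $N_M$ has a zero in $(0,\pi]$. Moreover $N_M\ge0$ for $0<M\le M^*$.

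\step1{Fourier series of $N_M$.}
The function $N_0$ is the integral over $\D$ of a product of two Poisson kernels. So $2\pi N_0(\phi)=\sum_{m\in\mathbb Z}e^{im\phi}/(2|m|+2)$ for $0<\phi<2\pi$. The expansion
\[g_0-g_M=M\sum_l\frac{\varphi_l(x)\varphi_l(y)}{\lambda_l^2(\lambda_l^2+M)}\]
can be differentiated once in each variable, since $\|\varphi_l\|_{C^1}=O(\lambda_l)$ and $\sum\lambda_l^{-2}<\infty$. The normalized eigenfunction proportional to $J_{|m|}(j_{|m|,l}\,r)e^{im\phi}$ has normal derivative $\pm j_{|m|,l}\,e^{im\phi}/\sqrt\pi$. Using Rayleigh's sum $\sum_l2j_{m,l}^{-2}=1/(2m+2)$, we arrive at
\[2\pi N_M(\phi)=n_0(M)+2\sum_{m\ge1}n_m(M)\cos m\phi,\]
pointwise in $(0,2\pi)$ and in $L^2$. Thus \eqref{Ec::disc} means $N_M(\pi)=0$, and it is enough to prove that $N_{M^*}(\pi)=0$.

\step2{We have $M^*<(23/2)^2$.}
Take $\mu=23/2$. The recurrence for Bessel functions gives $R_m=i\mu/(2m+2-R_{m+1})$, and by \eqref{Ec::Rm} every $R_m$ lies in the closed second quadrant. The map $R\mapsto i\mu/(2m+2-R)$ preserves this quadrant, where its Lipschitz constant is at most $\mu/(2m+2)^2$. Since $|R_8|\le\mu/18$, replacing $R_8$ by $0$ changes $R_0,\dots,R_4$ by less than $10^{-4}$. Eight rational steps then give, with errors below $10^{-3}$,
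\[(\im R_0,\dots,\im R_4)\approx(2.473,\ 2.252,\ 1.767,\ 1.391,\ 1.133).\]
Therefore
\begin{align*}
\frac\mu2\int_0^{2\pi}N_{\mu^2}(\phi)\,&\big|1-3e^{i\phi}+4e^{2i\phi}-3e^{3i\phi}+e^{4i\phi}\big|^2d\phi\\
&=\im\,(18R_0-30R_1+17R_2-6R_3+R_4)\le-0.220+0.072<0 .
\end{align*}
So $N_{\mu^2}$ is negative somewhere, and $M^*<\mu^2$.

\step3{The function $N_{M^*}$ is nonincreasing on $(0,\pi]$.}
For a half disc, $\Lambda=2j^2>23/2$. By Step 2 and Theorem \ref{T::area}, the Green's function of $T[M^*]$ on each half disc is nonnegative. It equals $g_{M^*}(x,y)-g_{M^*}(\tilde x,y)$, where $\tilde x$ is the reflection of $x$ in the diameter.

Given $0<\phi_1<\phi_2\le\pi$, we take the diameter with direction $(\phi_1+\phi_2)/2$ and obtain
\[g_{M^*}(re^{i\phi_1},r')\ge g_{M^*}(re^{i\phi_2},r'),\qquad 0<r,r'<1 .\]
Dividing by $(1-r)(1-r')$ and letting $r,r'\to1$, we get $N_{M^*}(\phi_1)\ge N_{M^*}(\phi_2)$. Since $N_{M^*}$ is nonnegative and has a zero in $(0,\pi]$, it vanishes at $\pi$.
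\end{proof}

A numerical evaluation of \eqref{Ec::disc} gives $M^*\approx10.29^2\approx105.9$. By scaling, the interval of constant sign for a disc of radius $R$ is approximately $(-33.4/R^4,\ 105.9/R^4]$.

\begin{thebibliography}{99}
\bibitem{CCS} A. Cabada, J. \'A. Cid, L. Sanchez, \emph{Positivity and lower and upper solutions for fourth order boundary value problems}, Nonlinear Anal. 67 (2007).
\bibitem{CS} A. Cabada, L. Saavedra, \emph{Constant sign Green's function for simply supported beam equation}, arXiv:1604.04245 (2016).
\bibitem{CS2} A. Cabada, L. Saavedra, \emph{Characterization of constant sign Green's function for a two-point boundary-value problem by means of spectral theory}, Electron. J. Differential Equations (2017).
\bibitem{Ch} K. L. Chung, \emph{The lifetime of conditional Brownian motion in the plane}, Ann. Inst. H. Poincar\'e Probab. Statist. 20 (1984).
\bibitem{CM} M. Cranston, T. R. McConnell, \emph{The lifetime of conditioned Brownian motion}, Z. Wahrsch. Verw. Gebiete 65 (1983).
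\bibitem{DGS} A. Dall'Acqua, H.-Ch. Grunau, G. Sweers, \emph{On a conditioned Brownian motion and a maximum principle on the disk}, J. Anal. Math. 93 (2004).
\bibitem{Er} M. Erven, \emph{On the lifetime of a conditioned Brownian motion}, Dissertation, Universit\"at zu K\"oln, 2011.
\bibitem{GMV} P. S. Griffin, T. R. McConnell, G. Verchota, \emph{Conditioned Brownian motion in simply connected planar domains}, Ann. Inst. H. Poincar\'e Probab. Statist. 29 (1993).
\bibitem{GS} H.-Ch. Grunau, G. Sweers, \emph{Optimal conditions for anti-maximum principles}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 30 (2001).
\bibitem{KS} B. Kawohl, G. Sweers, \emph{On `anti'-eigenvalues for elliptic systems and a question of McKenna and Walter}, Indiana Univ. Math. J. 51 (2002).
\bibitem{MW} P. J. McKenna, W. Walter, \emph{Nonlinear oscillations in a suspension bridge}, Arch. Rational Mech. Anal. 98 (1987).
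\bibitem{MS} E. Mitidieri, G. Sweers, \emph{Weakly coupled elliptic systems and positivity}, Math. Nachr. 173 (1995).
\bibitem{Sch} J. Schr\"oder, \emph{Operator Inequalities}, Academic Press, 1980.
\bibitem{Sp} R. Sperb, \emph{Maximum Principles and Their Applications}, Academic Press, 1981.
\bibitem{Wa} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.
\end{thebibliography}
\end{document}
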